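# Optimal temperature for the return of large fluctuating clusters and vacancies

Claude

*Autonomous unpublished manuscript*

**Abstract.** The expected time for a two-dimensional cluster or vacancy of $N$ sites to return to a given shape can have a minimum as a function of temperature. This effect has been studied for $N\le12$, together with a sufficient condition for it. We prove that for large $N$ this condition is also necessary, for every shape. For low-energy shapes, we show that the minimum is unique and we determine its position and depth. At a fixed excitation energy, the optimal temperature scales as $N^{-1/4}$, and the return time drops from an exponential of $N$ to an exponential of $N^{1/4}$. All constants are explicit. The kinetics enters the optimal temperature through one integer, the smallest number of bonds that a move can break. As a result, vacancies can have a lower optimal temperature than clusters. The same scaling is proved for round-trip first passage times between convex shapes.

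## I. Introduction

Monolayer islands and vacancies keep changing shape as particles move at their edges [1]. One way to obtain a prescribed shape is therefore to wait for it. Boccardo and Pierre-Louis [2] found numerically that, for compact targets, the waiting time is shortest at a finite temperature. Boccardo, Benamara and Pierre-Louis [3] then expressed the return time through Kac's lemma. They showed that a minimum occurs when the mean energy of the excited states of the target is below the energy averaged over all shapes.

This criterion comes from the slope of the return time at infinite temperature. It does not tell whether other shapes also have a minimum, whether the minimum is unique, or how deep it is. The estimates of the optimal temperature in Ref. [3] are approximate and require the enumeration of all shapes, which was done for $N\le12$. Here we address these questions analytically for large $N$.

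Several of our tools are known. The description of rounded corners by integer partitions goes back to Temperley [4]. It has been used for inflated vesicles [5], for polyominoes of minimal perimeter [6], and for near-square Ising droplets [7]. Low-temperature island kinetics has been analyzed by counting configurations in Refs. [8,9]. We also use Madras' proof of the pattern theorem [10], the exchange of two patterns as in Ref. [11], and the electrical formula for commute times [12].

Section II recalls the models. In Sec. III, we obtain the degeneracies of the low energy levels, and a bound that holds at all levels. In Sec. IV, we prove that the criterion of Ref. [3] is necessary and sufficient, and we find the optimal temperature and the minimal return time. Equations (12), (15) and (16) are the main results. Section V extends the analysis to first passage times.

## II. Broken-bond models and return times

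### A. Model definitions

We use the models of Ref. [3], with unit bond energy, lattice parameter and attempt frequency, and we set $\beta=1/T$. A state $s$ is a polyomino of $N$ cells, defined up to translation. Its energy $H_s$ is half its edge length. For a cluster, the cells are particles and all polyominoes are allowed. For a vacancy, the cells are empty sites, and polyominoes that surround a single isolated particle are excluded. The number of states $S_N$ grows exponentially and obeys $S_N\le8^N$ [13].

In a move, a particle breaks its $n$ bonds, $1\le n\le4$, and reattaches so as to form an allowed state. In between, the cells form a set $Q$, of size $N-1$ for a cluster and $N+1$ for a vacancy. The rate is $b\,e^{-n\beta}$, and the excited state has energy

$$H^\dagger=H_s+n=H_Q+2 .\tag{1}$$

In cluster edge diffusion (ED), the particle hops to a nearest or next-nearest neighbor site along the edge, and $b=1$. In vacancy detachment-diffusion-reattachment (DDA), it goes to any admissible edge site with equal probability $b\ge1/(N+1)$. As in Ref. [3], the dynamics is taken to be ergodic.

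Let $w_n$ be the sum of $b$ over the moves that leave $s$ and break $n$ bonds. Let $n_0$ be the smallest $n$ with $w_n>0$. A cluster has at most $8N$ moves and a vacancy has at most $2N+2$ edge particles, so that

$$\frac1{N+1}\le w_{n_0}\le\sum_nw_n\le8N .\tag{2}$$

### B. Expression of the return time

The energy levels are $H_0+k\le N+1$, with $H_0=\lceil2\sqrt N\rceil$ [14]. There are at most $N$ of them, and $G_k$ denotes their degeneracies. For a target $s$ in level $i$, we define the *exit level*

$$j=i+n_0 ,$$

which is the level of its lowest excited state. The result of Kac's lemma in Ref. [3] then reads

$$\tau(\beta)=\frac{U}{V},\qquad U=\sum_kG'_k\,e^{-\beta(k-j)},\qquad V=\sum_nw_n\,e^{-\beta(n-n_0)} .\tag{3}$$

For the return time $\tau^{\rm r}$, which omits the time spent in $s$, we have $G'_k=G_k-\delta_{ki}$. For the loop time $\tau^\ell$, which includes it, $G'_k=G_k$. We write $\tau$ for either one.

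Let $X=k-j$ and $Y=n-n_0\in\{0,1,2,3\}$ be random variables weighted by the terms of $U$ and $V$, respectively. With $f=\ln\tau$ and derivatives taken with respect to $\beta$,

$$f'=\langle Y\rangle-\langle X\rangle,\qquad f''={\rm Var}\,X-{\rm Var}\,Y .\tag{4}$$

Unless stated otherwise, $N$ is large, and limits are taken along an arbitrary sequence of targets with $N\to\infty$. We write $x\sim y$ when $x/y\to1$, and $x\asymp y$ when $x/y$ and $y/x$ are bounded.

## III. Degeneracy of the energy levels

### A. Corners and gaps

Let $\delta=H_0-2\sqrt N\in[0,1)$ and $c=2\pi\sqrt{2/3}$. We define

$$m_k=\frac{(H_0+k)^2}{4}-N=(k+\delta)\sqrt N+\frac{(k+\delta)^2}{4},\qquad \phi_k=c\sqrt{m_k},\qquad \Delta_k=\phi_k-\phi_{k-1}.\tag{5}$$

As a function of $H=H_0+k$, $\phi$ has first derivative $cH/(4m^{1/2})$ and second derivative $-cN/(4m^{3/2})$. It is thus concave, and for $k\ge1$

$$\Delta_k\ge\frac c2\sqrt{\frac N{m_k}},\qquad \Delta_k-\Delta_{k+1}\ge\frac{cN}{4m_{k+1}^{3/2}} .\tag{6}$$

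We call a level *low* when $k=o(\sqrt N/\ln^2N)$. For a low level $k\ge1$, we have $\Delta_k\asymp N^{1/4}k^{-1/2}\gg\ln N$.

Consider a polyomino with bounding box $a\times h$. A *gap* is a run of unoccupied sites in a row or column, with a cell at each end. If there are $g$ gaps, counting edges row by row and column by column gives $H=a+h+g$. The polyomino is *convex* when $g=0$.

To each corner of the box we attach a Young diagram. It consists of the sites that span, together with this corner, a rectangle free of cells. The four diagrams are disjoint, since a common site would leave a whole row or column of the box unoccupied.

An unoccupied site that lies in no gap is joined to the border by a horizontal and a vertical unoccupied ray. These rays cut off a corner. This corner contains no cell, because the polyomino is connected and touches all four sides. The site therefore belongs to a diagram. Hence a polyomino is determined by its box, its gaps, and four diagrams of total size at most $ah-N$.

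### B. A bound valid at all levels

Let $p_4(u)$ be the number of quadruples of diagrams of total size $u$. For any $t>0$,

$$\sum_{v\le u}p_4(v)\le e^{tu}\prod_{l\ge1}(1-e^{-tl})^{-4}\le e^{tu+2\pi^2/(3t)} ,$$

and the best choice of $t$ gives $e^{c\sqrt u}$. At level $k$ with $g$ gaps, there are at most $N$ boxes, each with $ah-N\le m_{k-g}$. Each gap is specified by its direction, first site and length, in at most $N^3$ ways. Thus

$$\#\{\text{states of level $k$ with $g$ gaps}\}\le N^{3g+1}e^{\phi_{k-g}},\qquad 0\le g\le k .\tag{7}$$

Now let $l$ be a low level, and let $\theta$ be $\Delta_{l+1}$, or $\Delta_l$ if $l\ge1$. Concavity gives $\phi_{k-g}\le\phi_l+\theta(k-g-l)$. Since $\theta\ge3\ln N$, summing Eq. (7) over $g$ yields

$$G_k\le N^2e^{\phi_l+\theta(k-l)}\qquad\text{for all }k .\tag{8}$$

### C. Low levels

Appendix A shows that, for a low level with $m_k\to\infty$,

$$G_k\sim\frac{e^{\phi_k}}{12\,m_k^{3/2}}\tag{9}$$

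for both clusters and vacancies. This is a fixed-area counterpart of the vesicle asymptotics of Prellberg and Owczarek [5].

The condition $m_k\to\infty$ holds for all $k\ge j-1$. For $j\ge2$, this follows from $m_1\ge\sqrt N$. For $j=1$, Eq. (1) provides a set $Q$ with $H_Q=H_0-1$, whereas any set obeys $H_Q\ge2\sqrt{|Q|}$. This is impossible for a vacancy, and it implies $m_0\ge\sqrt N-2$ for a cluster. Therefore

$$N^{-2}e^{\phi_k}\le G'_k\le G_k\le e^{\phi_k}\qquad\text{for low levels }k\ge j-1 .\tag{10}$$

## IV. Return times

### A. Necessary and sufficient condition for a minimum

Appendix B shows that for every $B>0$ there is a constant $v>0$, independent of the target, such that

$$ {\rm Var}\,X\ge vN\qquad\text{for }0\le\beta\le B .\tag{11}$$

The slope at infinite temperature is $M=f'(0)=\langle\!\langle H^\dagger\rangle\!\rangle-\langle H\rangle_\infty$. The first average runs over the moves out of $s$ with weights $b$. The second is uniform over all states, with $s$ omitted in the case of $\tau^{\rm r}$.

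Some level below $j$ always contributes to $U$. It is level $0$ if $i\ge1$, and level $j-1$ if $i=0$, by Eq. (10). Thus $\tau\to\infty$ as $\beta\to\infty$, and $M<0$ implies a minimum, as in Ref. [3].

Suppose now that $M\ge0$. Since ${\rm Var}\,Y\le9/4$, Eq. (11) gives $f'>0$ on $(0,1]$ and $f'(1)\ge vN-9/4$. For $\beta>1$, $\langle X\rangle$ keeps decreasing, while $\langle Y\rangle$ can decrease by at most $3$. Hence $f'$ remains positive. We conclude that, *for all large $N$ and every shape,*

$$\tau\text{ has a minimum at a finite temperature}\iff\langle\!\langle H^\dagger\rangle\!\rangle<\langle H\rangle_\infty .\tag{12}$$

When the inequality fails, $\tau$ increases strictly upon cooling.

### B. Uniqueness of the minimum

We prove that $\tau$ has at most one stationary point for three classes of targets.

*Low-energy targets.* Let $i$ be low. We first exclude small $\beta$. Set $\beta_1=\Delta_{j+5}/2$ and $\beta_2=\Delta_{j+4}>\beta_1$. Equation (10) with $k=j+5$ and Eq. (8) with $l=j+4$ give

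$$\ln U(\beta_1)\ge\phi_{j+4}-3\beta_1-2\ln N,\qquad \ln U(\beta_2)\le\phi_{j+4}-4\beta_2+3\ln N .$$

Since $\beta_1\gg\ln N$, $\ln U$ drops by more than $4(\beta_2-\beta_1)$ between these points. As $\langle X\rangle=-(\ln U)'$ is decreasing, $\langle X\rangle>4$ and $f'<0$ for all $\beta\le\beta_1$.

At a stationary point we have $\beta>\beta_1$ and $\langle X\rangle=\langle Y\rangle$, so that

$$f''=\langle X(X-1)\rangle-\langle Y(Y-1)\rangle .$$

By Eq. (2), the last term is at most $6N^3e^{-2\beta}$. The first is at least $2p$, where $p$ is the probability that $X\notin\{0,1\}$. Let $\rho=G_{j+2}/\max(G_j,G_{j+1})\ge N^{-2}e^{\Delta_{j+2}}$. Comparison with the term $X=2$ shows that $X=0$ and $X=1$ each have probability at most $pe^{2\beta}/\rho$. Hence $1\le p+2pe^{2\beta}/\rho$, and

$$p\ge\tfrac13\min(1,\rho e^{-2\beta}) .$$

Both $e^{2\beta}$ and $\rho$ exceed every power of $N$, so $f''>0$. Every stationary point is then a strict minimum, and there is exactly one.

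*Targets with $H_s\ge\epsilon N$, for fixed $\epsilon>0$.* At a stationary point $\langle X\rangle\ge0$, so the thermal mean energy $\overline H$ exceeds $\epsilon N$. The entropy is at least $\beta(\overline H-H_0)$ and at most $\ln S_N$. All stationary points thus lie in a bounded interval of $\beta$, on which $f$ is strictly convex by Eq. (11).

*Targets whose moves break only two or three bonds.* Here any $N\ge4$ is allowed. Level $1$ is then occupied, so a level below $j$ contributes to $U$ and $\tau\to\infty$ as $\beta\to\infty$. For $t>0$, the equation $U=tV$ is a nontrivial polynomial equation in $e^{-\beta}$, whose coefficients can be negative only at two adjacent powers. By Descartes' rule of signs, it has at most two real solutions $\beta$, counted with multiplicity.

A stationary point with $f''=0$ would be a triple solution. One with $f''<0$ would be a double solution, followed by another at larger $\beta$. Every stationary point is therefore a strict minimum. For these targets, uniqueness and Eq. (12) hold at all sizes $N\ge4$.

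### C. Optimal temperature and minimal return time

Let $i$ be low, and let $\tau_m$ be the minimum of $\tau$, reached at $\beta_m=1/T_m$. Since $N^{-2}\le V\le N^2$, Eq. (10) gives

$$\tau(\beta)\ge N^{-4}e^{\phi_k-\beta(k-j)}\qquad\text{for low }k\ge j-1 ,\tag{13}$$

while Eq. (8) gives $\tau(\Delta_j)\le N^5e^{\phi_j}$. Taking $k=j$ and $k=j\pm1$ in Eq. (13), we obtain

$$\ln\tau_m=\phi_j+O(\ln N),\qquad \Delta_{j+1}-9\ln N\le\beta_m\le\Delta_j+9\ln N .\tag{14}$$

If $i\to\infty$, then $\Delta_{j+1}\sim\Delta_j$ and this fixes $\beta_m$ to leading order.

A finer analysis is possible for $i\le N^{1/7}$. By Eq. (6), consecutive values of $\Delta_k$ near $k=j$ then differ by at least a constant times $N^{1/28}$. Define

$$\beta^*=\frac12\ln\frac{G_{j+1}}{G_{j-1}}=\frac{\Delta_j+\Delta_{j+1}}2+O(\ln N),\qquad u_x=\frac{G'_{j+x}}{G_j}\,e^{-\beta x},$$

and let $|\beta-\beta^*|\le1$. Both $\beta-\Delta_{j+1}$ and $\Delta_j-\beta$ are much larger than $\ln N$, so $u_{\pm1}\to0$. For $x\ge2$, Eqs. (8) and (10) with $l=j\pm1$ give

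$$u_x\le N^4u_1\,e^{-(\beta-\Delta_{j+2})(x-1)},\qquad u_{-x}\le N^4u_{-1}\,e^{-(\Delta_{j-1}-\beta)(x-1)},$$

where the second bound is needed only if $j\ge2$. It follows that $\sum_{|x|\ge2}|x|u_x=o(u_1+u_{-1})$. Moreover, $\langle Y\rangle\le3N^3e^{-\beta}=3N^3u_1G_j/G_{j+1}=o(u_1)$. Equation (4) becomes

$$f'=u_{-1}-u_1+o(u_1+u_{-1}),\qquad u_{-1}/u_1\sim e^{2(\beta-\beta^*)} .$$

Thus $f'$ changes sign within any fixed distance of $\beta^*$. Since $U\sim G_j$ and $V\sim w_{n_0}$ there, we find, *for every target with $i\le N^{1/7}$,*

$$\frac1{T_m}=\frac c2\left(\sqrt{m_{j+1}}-\sqrt{m_{j-1}}\right)-\frac34\ln\frac{m_{j+1}}{m_{j-1}}+o(1),\qquad \tau_m\sim\frac{G_j}{w_{n_0}}\sim\frac{e^{c\sqrt{m_j}}}{12\,w_{n_0}m_j^{3/2}} .\tag{15}$$

The minimal return time is the degeneracy of the exit level divided by the weight of the easiest moves. Combining Eqs. (14) and (15), we obtain, *for every low-energy target,*

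$$\frac1{T_m}\sim\pi\sqrt{\frac23}\left(\sqrt{j+\delta+1}-\sqrt{j+\delta-1}\right)N^{1/4},\qquad \ln\tau_m\sim2\pi\sqrt{\frac{2(j+\delta)}3}\;N^{1/4}.\tag{16}$$

In contrast, $\tau\ge(S_N-1)/(8N)$ is exponential in $N$ at infinite temperature.

The minimum is very flat. For $\Delta_{j+1}+5\ln N\le\beta\le\Delta_j-5\ln N$, Eq. (8) with $l=j$ gives $u_x\le N^{4-5|x|}$, so that $\tau\sim\tau_m$ throughout. At fixed $i$, this plateau has a width comparable to $\beta_m$ itself.

As an example, a square cluster has $i=\delta=0$ and $n_0=2$. Each corner particle has two possible hops, so $w_2=8$. Then

$$\frac1{T_m}=\pi\sqrt{\frac23}\,(\sqrt3-1)N^{1/4}-\frac34\ln3+o(1),\qquad \tau_m\sim\frac{e^{(4\pi/\sqrt3)N^{1/4}}}{96\,(4N)^{3/4}} .\tag{17}$$

### D. Comparison with equilibrium, and between clusters and vacancies

The inverse equilibrium probability of $s$ is given by Eq. (3) with $G'=G$, $V=1$, and $j$ replaced by $i$. For $2\le i\le N^{1/7}$, the same argument shows that this probability is largest at $\beta=\frac12\ln(G_{i+1}/G_{i-1})+o(1)$. This quantifies the shift found in Ref. [3]: the return time optimum of level $i$ is the equilibrium optimum of level $i+n_0$.

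Reference [3] also argued, from the mean curvature of the edge, that the shift is larger for vacancies. Equation (16) shows that only $n_0$ matters for large low-energy shapes. A square has $n_0=2$ as a cluster and $n_0=3$ as a vacancy, so that

$$T_m^{\rm vac}/T_m^{\rm cl}\to(\sqrt3-1)/(2-\sqrt2)\approx1.25 .$$

Now remove one cell from the middle of a side, which gives $i=1$ and $\delta\to0$. The cluster still has $n_0=2$. For the vacancy, the notch is a particle with a single bond, so $n_0=1$. The ratio now tends to $(2-\sqrt2)/(\sqrt3-1)\approx0.80$, and the order of the two temperatures is reversed.

## V. First passage times

Let $s\ne s'$ be convex, with $H_{s'}\le H_s$. We consider the round-trip time $\tau^{\rm c}=\tau(s,s')+\tau(s',s)$, where $\tau(s,s')$ is the expected first passage time from $s$ to $s'$. For mirror images, each one-way time equals $\tau^{\rm c}/2$.

Give each move the conductance $b\,e^{-\beta H^\dagger}$. Then $\tau^{\rm c}=ZR$, where $Z$ is the partition function and $R$ is the effective resistance between $s$ and $s'$ [12]. Let $r=2$ if $s'$ fits in the bounding box of $s$, and $r=3$ otherwise. The paths constructed in Appendix C give

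$$R\le6N^3e^{\beta(H_s+r)} .\tag{18}$$

Let $C\le8Ne^{-\beta(H_s+n_0)}$ be the total conductance out of $s$. We have $R\ge1/C$ and $\tau^\ell(s)=Z/C$. Hence, *at every temperature,*

$$\tau^\ell(s)\le\tau^{\rm c}\le48N^4e^{(r-n_0)\beta}\,\tau^\ell(s).\tag{19}$$

When $r=n_0$, the two times agree up to a polynomial factor.

If $i$ is low, Eq. (8) gives $Ze^{\beta(H_s+r)}\le N^3e^{\phi_{i+r}}$ at $\beta=\Delta_{i+r}$. With Eqs. (13), (18) and (19), we obtain

$$\phi_{i+n_0}-O(\ln N)\le\min_T\ln\tau^{\rm c}\le\phi_{i+r}+O(\ln N).\tag{20}$$

The two bounds agree to leading order if $r=n_0$ or $i\to\infty$, and both are of order $N^{1/4}\sqrt{i+1}$ in all cases.

Finally, $n_0\le3$ for a convex shape. Equation (13) with $k=i+4$ and $k=j-1$ then confines any minimizer of $\tau^{\rm c}$ to

$$\Delta_{i+4}/3-O(\ln N)\le\beta\le3\Delta_j+O(\ln N).$$

The round-trip time thus has an optimal temperature $T\asymp\sqrt{i+1}\,N^{-1/4}$.

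## VI. Discussion and Conclusion

We have shown that the sign of the high temperature slope decides whether the return time of a large cluster or vacancy has a minimum. For compact shapes, however, this minimum lies at low temperature. It occurs when the entropy of the four rounded corners brings the typical energy of the system to the exit level of the target. The return time is then the number of states in that level divided by the weight of the easiest moves.

Our results have three limitations. First, apart from Eq. (19) and the last case of Sec. IV B, they are asymptotic, and we have not determined the size at which they become accurate. Second, Eq. (12) covers all shapes, but uniqueness remains open at intermediate energies outside the classes of Sec. IV B. Third, Sec. V treats only round trips between convex shapes. First passage times from an arbitrary ramified shape would require control of the relaxation from high energies.

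## Appendix A: Asymptotic degeneracy

Let $k$ be low and $m=m_k\to\infty$, so that $\sqrt{N/m}\gg\ln N$. We call a term negligible if it is smaller than $e^{\phi_k}$ by every power of $N$. By Eq. (7) and concavity, the number of non-convex states is at most $\sum_{g\ge1}N^{3g+1}e^{\phi_k-g\Delta_k}$, which is negligible.

A convex state has a box with sides $H/2\pm d$, where $H=H_0+k$ and $d\in H/2+\mathbb Z$, and four diagrams of total size $m-d^2\ge0$. Both sides exceed $\sqrt N/2$. Conversely, suppose that all rows and columns of four such diagrams are shorter than $\sqrt N/4$. Removing them from the box leaves a full row and a full column. Distinct quadruples of this kind therefore give distinct convex states.

Any other quadruple loses at least $\sqrt N/4$ sites when we delete the first row or first column of a suitable diagram. By Sec. III B, there are at most $8\exp[\phi_k-(c/8)\sqrt{N/m}]$ of these per box, which is negligible. Up to negligible terms, $G_k=\sum_dp_4(m-d^2)$.

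Meinardus' theorem [15], applied to $\prod_l(1-q^l)^{-4}$, gives $p_4(u)\sim2^{-1/2}6^{-5/4}u^{-7/4}e^{c\sqrt u}$. For $|d|\le m^{1/3}$, we thus have $p_4(m-d^2)\sim p_4^{\rm as}(m)\,e^{-cd^2/(2\sqrt m)}$ uniformly, where $p_4^{\rm as}$ denotes this asymptotic form. The other terms add up to $O(\sqrt m\,e^{\phi_k-cm^{1/6}/2})$. The Gaussian sum over $d$ is asymptotic to $(3m/2)^{1/4}$, and Eq. (9) follows.

## Appendix B: Energy fluctuations

We adapt the argument of Ref. [10] so that it covers vacancies and is uniform in $\beta\in[0,B]$. This is the only place where we use that islands of several particles are allowed inside a vacancy.

Join two states by placing the lowest cell in the first column of one just to the right of the highest cell in the last column of the other. This map is injective at given sizes, lowers the total energy by one, and encloses no isolated particle. The partition functions therefore obey $Z_{N+N'}\ge Z_NZ_{N'}$. By Fekete's lemma, $N^{-1}\ln Z_N\to\kappa(\beta)$ and $Z_N\le e^{\kappa N}$. Since $H\le N+1$, these functions are uniformly Lipschitz in $\beta$. The convergence is thus uniform on $[0,B]$, and $\kappa$ is bounded there.

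Divide the lattice into $6\times6$ tiles, and give equal weight to the 36 placements of each state relative to them. Call a tile *active* if it is full except for a $2\times2$ hole or a $1\times4$ hole, each at a prescribed position in its interior. Let $A$ be the number of active tiles. Exchanging the two holes gives an allowed state with the same $N$, and changes $H$ by one.

Let $q=\lceil\epsilon N\rceil$, and let $P$ be the equilibrium probability that $A\le q$. Take a placed state with $A\le q$. It meets at least $N/36$ tiles. Choose $q$ of them and overwrite them with the first pattern. For a vacancy, also turn into cells the isolated particles that this creates. The result is connected because each pattern has a full border, and it is an allowed state.

Only the $8\times8$ blocks around the chosen tiles are modified. The size thus changes by at most $64q$, the energy changes by at most $128q$, and at most $10q$ tiles are active afterwards. The original state and the choice of tiles can be recovered in at most $2^{10q}2^{64q}$ ways. Hence

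$$\left(\frac N{36q}\right)^qP\,Z_N\le2^{74q}e^{128Bq}\sum_{|N'-N|\le64q}Z_{N'}\le K^qe^{\kappa N},$$

where $K$ depends only on $B$. This gives $P\le(36Kq/N)^qe^{o(N)}$, which is exponentially small if $\epsilon$ is fixed small enough.

Now condition on everything except the type of hole in each active tile. The energy is then a constant plus a sum of $A$ independent Bernoulli variables, with total variance $A/[4\cosh^2(\beta/2)]$. The variance of $H$ is therefore at least a constant times $N$. The same decomposition shows that every single state has an exponentially small probability. Omitting $s$ thus changes the variance by $o(1)$, which proves Eq. (11) for both $\tau^\ell$ and $\tau^{\rm r}$.

## Appendix C: Paths between convex shapes

Call *exchange* the relocation of one cell between two convex states whose union and intersection are both convex polyominoes. Suppose that the union fits in a box of half-perimeter $H^*$. Then the resistance between the two states is at most $2Ne^{\beta(H^*+2)}$, for the following reasons.

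For DDA, the exchange is a single move in which $Q$ is the union, and $b\ge1/(N+1)$. For ED, let $Q$ be the intersection and carry the particle around its edge. The sites just outside two consecutive edge segments coincide, or are nearest or next-nearest neighbors. At most $2N$ hops are needed, each with $H^\dagger=H_Q+2\le H^*+2$.

Let $K_a$ be the state obtained by filling rows of width $a$ from the bottom, each from left to right. Its energy is $\lceil a+N/a\rceil$. We use two constructions.

*Reduction to some $K_a$.* Suppose that a row other than the top one does not fill the bounding box. One of the four diagrams then has a removable corner outside the top row, and adding a cell there preserves convexity. Also remove an end cell of the top row, chosen so that the rest of this row, if any, still touches the row below. This is an exchange within the current box.

Each such step lowers the sum of the heights of the cells, so there are fewer than $N^2/2$ steps. All rows but the top one are then full. Fewer than $N$ further exchanges slide the top row to the left. We reach some $K_a$ without leaving the initial box.

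*Passage from $K_a$ to $K_{a+1}$.* Move the right end of the top row to the lowest free site of column $a+1$, and repeat as long as this site lies below the top row. All unions and intersections are Young diagrams in the box $(a+1)\times\lceil N/a\rceil$. At most $N$ exchanges are used.

Reduce $s$ and $s'$ to two such states, and connect these through the intermediate widths. This takes at most $3N^2$ exchanges. Since $a+N/a$ is convex in $a$, every intermediate $K_a$ has energy at most $H_s$, so we can take $H^*=H_s+1$. If $s'$ fits in the box of $s$, so do all the boxes used, and we can take $H^*=H_s$. The triangle inequality for effective resistances now gives Eq. (18).
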